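\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\mdp}{\mathcal{M}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Trans}{\mathbf{P}}
\newcommand{\Targets}{\mathcal{T}}
\newcommand{\RelReach}{\textsf{RelReach}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\test}{\mathit{test}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fin}{in}
\DeclareMathOperator{\fout}{out}

\begin{document}
\title{Relational Reachability from Two Flow Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A relational reachability property asks whether schedulers of a Markov
decision process can make a weighted sum of reachability probabilities meet
a given constraint. Gerlach, Winkler, \'Abrah\'am, Bonakdarpour and Junges
showed how to decide such properties in time exponential only in the number
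of target sets. Their proof passes through total rewards of mixed sign, a
quotient by end components, optimal memoryless schedulers, Bellman equations
and mixtures of schedulers. We give a short proof that uses none of these.
Once the state records the targets seen so far, the achievable probabilities
are described exactly by two flow equations, known from the work of Hordijk
and Kallenberg on average rewards. We prove this description directly. The
only results we import are that finitely generated cones are closed and that
linear programs can be solved in polynomial time.
\end{abstract}

\section{Introduction}

In a Markov decision process (MDP), a \emph{scheduler} picks actions and
chance picks the successor states. The usual verification task compares one
reachability probability with a constant. \emph{Relational reachability}
properties compare several of them with each other, as in:
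\begin{center}
``Can a scheduler make two given targets equally likely to be reached?''
\end{center}
The probabilities may carry weights of either sign and may refer to
different initial states and schedulers. The main theorem of Gerlach et
al.~\cite[Thm.~1]{GWABJ25} decides a property with $m$ probability terms on
an MDP $\mdp$ in time $\mathcal{O}(m\cdot\poly(2^m\cdot|\mdp|))$.
\emph{We give a simpler, self-contained proof of this theorem.}

\paragraph{Motivating example.}
Consider an MDP with states $s,a,b$. In $s$, action \textsf{wait} loops and
action \textsf{go} leads to $a$ or $b$ with probability $\frac12$ each. State
$a$ returns to $s$, and $b$ is absorbing. For $A=\{a\}$ and $B=\{b\}$ we ask
whether
\begin{equation}
  \exists\sigma.\quad
  3\cdot\Prb^\sigma_s(\Diamond A)-2\cdot\Prb^\sigma_s(\Diamond B)=\tfrac14 .
  \tag{$\dagger$}\label{eq:example}
\end{equation}
The largest value of the left-hand side is $\frac12$, obtained by going once
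and then waiting forever. If \textsf{wait} is deleted, the only possible value
is $-\frac12$. Thus, when some weights are negative, it matters where a run can
stay forever without meeting a new target. Moreover, $\frac14$ is not an
extreme value, so optimal schedulers alone do not answer the question.

\paragraph{Verifying with two flows.}
The proof in~\cite{GWABJ25} treats the first difficulty by collapsing maximal
end components (MECs) and the second by mixing schedulers. We treat both with
one linear system. It has a flow $y$, which carries the initial probability
mass to where it will stay, and a circulation $x$, which keeps it there. An
averaging argument turns each scheduler into a solution
(Lemma~\ref{lem:to-flow}), and normalizing $y$ and $x$ turns each solution into
a scheduler (Lemma~\ref{lem:to-sched}). The achievable values are therefore the
values of a linear function on a polyhedron. Table~\ref{tab:compare} compares
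the two proofs.

\begin{table}[t]
\caption{The tasks in the proof and the tools used for them.}
\label{tab:compare}
\centering\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Task} & \textbf{In~\cite{GWABJ25}} & \textbf{Here}\\
\midrule
Express the weighted sum & signed total rewards & linear function of $x$\\
Handle runs that stay forever & MEC quotient~\cite{Qua23} & $x$ is a circulation\\
Justify the linear program & unique Bellman solution~\cite{Qua23}
  & Lemmas~\ref{lem:to-flow} and~\ref{lem:to-sched}\\
Attain the extreme values & optimal schedulers~\cite{Put94} & linear programming\\
Attain the values in between & scheduler mixtures~\cite{Qua23} & polyhedra are convex\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Summary and contributions.}
Our contribution is the proof in Section~\ref{sec:algo}. It covers all
comparison operators, the construction of witnesses, and the variant with
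approximate values. The complexity upper bounds of~\cite{GWABJ25} for general
schedulers follow in Section~\ref{sec:complexity}. The linear system itself is
due to Hordijk and Kallenberg~\cite{HK79,HK84}; Section~\ref{sec:related} gives
the origin of each ingredient.

\section{Preliminaries}
\label{sec:prelim}

\begin{definition}
An \emph{MDP} $\mdp=(S,\Act,\Trans)$ has finite sets $S$ of states and $\Act$
of actions. Each state $s$ has at least one \emph{enabled} action, and each
action $\alpha$ enabled in $s$ has a rational probability distribution
$\Trans(s,\alpha,\cdot)$ on $S$. A \emph{scheduler} maps each finite path
$s_0\alpha_0s_1\dots s_t$ to a distribution on the actions enabled in $s_t$.
\end{definition}

We write $\Prb^\sigma_s(\Diamond T)$ for the probability that a run from $s$
under scheduler $\sigma$ visits $T\subseteq S$. A set of states is
\emph{absorbing} if all enabled actions of its states are self-loops with
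probability one.

We will describe a scheduler by a \emph{controller} that may also remember its
own coin flips. This adds no power, as is familiar from Kuhn's
theorem~\cite{Kuhn53}. Indeed, let $\sigma(\pi)(\alpha)$ be the conditional
probability that the controller picks $\alpha$ given that the path so far is
$\pi$, and choose arbitrarily if $\pi$ has probability zero. Given $\pi$ and
$\alpha$, the next state does not depend on the coins. By induction on length,
every finite path thus has the same probability under $\sigma$ as under the
controller.

We use two facts about polyhedra~\cite[Cor.~7.1a and Thm.~13.4]{Sch86}.
\begin{description}
\item[(F1)] For every real matrix $D$, the convex cone $\{Dy\mid y\ge0\}$ is
closed.
\item[(F2)] A feasible rational linear program with bounded objective has a
rational optimal solution, computable in time polynomial in its bit length.
\end{description}

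\section{Problem Statement}

Write $v\approx_\eps q$ for $|v-q|\le\eps$, and $v\not\approx_\eps q$ for its
negation. The following problem was introduced in~\cite{GWABJ25}.

\begin{quote}
\textbf{Problem \RelReach.} The input consists of an MDP $\mdp$, states
$s_1,\dots,s_m$, target sets $T_1,\dots,T_m\subseteq S$, indices with
$\{k_1,\dots,k_m\}=\{1,\dots,n\}$, rationals $q_1,\dots,q_m,q$, and an operator
${\bowtie}\in\{>,\ge,\approx_\eps,\not\approx_\eps\}$ with rational
$\eps\ge0$. Decide whether
\begin{equation}
  \exists\sigma_1,\dots,\sigma_n.\quad
  \sum_{i=1}^m q_i\cdot\Prb^{\sigma_{k_i}}_{s_i}(\Diamond T_i)\ \bowtie\ q .
  \tag{$\star$}\label{eq:prop}
\end{equation}
\end{quote}

The size $|\mdp|$ is the bit length of an explicit encoding of $\mdp$. We
include in it the largest bit length of $q_1,\dots,q_m,q,\eps$, which the bound
in~\cite{GWABJ25} leaves implicit. The specification in~\cite[Alg.~2]{GWABJ25}
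also takes a tolerance $\tau\ge0$ and permits the answer ``inconclusive'' if
$\tau>0$. An exact decision procedure meets this specification for every
$\tau$.

\section{Verifying Relational Reachability Properties with Flows}
\label{sec:algo}

Fix an MDP $\mdp$ and a property~\eqref{eq:prop}. We proceed in four steps, with
\eqref{eq:example} as a running example.

\subsubsection{Step 1: Separate initial states and schedulers.}
As in~\cite{GWABJ25}, the distinct pairs among $c_i=(s_i,k_i)$, $i=1,\dots,m$,
are called \emph{combinations}. A scheduler is a function on paths, so its
choices on paths from one initial state do not constrain its choices on paths
from another. Hence we may choose a separate scheduler for each combination.

In Steps~2 and~3 we fix one combination $c$, with initial state $s$ and family
of targets $\Targets=\{T_i\mid c_i=c\}$.

\subsubsection{Step 2: Unfold and write down the flow equations.}
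For $s'\in S$, let $L(s')=\{T\in\Targets\mid s'\in T\}$.

\begin{definition}[Unfolding]
The \emph{unfolding} is the MDP with initial state $u_0=(s,L(s))$ in which a
state $(s',X)$ has the enabled actions of $s'$, and $\alpha$ leads to
$(s'',X\cup L(s''))$ with probability $\Trans(s',\alpha,s'')$. We keep only the
states reachable from $u_0$, write $X_u$ for the second component of a state
$u$, and write $\Trans$ for these transition probabilities too.
\end{definition}

Paths of $\mdp$ from $s$ correspond one-to-one to paths of the unfolding from
$u_0$, so we identify their schedulers. Along a path, $X_u$ is the set of
targets visited so far, including at the current state. In particular, it never
shrinks.

A \emph{flow} $f$ assigns a real number $f(u,\alpha)\ge0$ to each state $u$ of
the unfolding and each action $\alpha$ enabled in $u$. Define the linear maps
\[
  \fout f(u)=\sum_\alpha f(u,\alpha),\qquad
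  \fin f(u)=\sum_{u',\alpha}f(u',\alpha)\,\Trans(u',\alpha,u),
\]
\[
  \Delta f=\fin f-\fout f,\qquad
  p_T(f)=\sum_{u\,:\,T\in X_u}\fout f(u)\quad(T\in\Targets).
\]
The entries of $\Delta f$ always sum to zero. Let $\delta$ be the indicator
vector of $u_0$.

\begin{definition}[Flow system]
A \emph{solution} is a pair of flows $(x,y)$ with
\begin{equation}
  \Delta x=0\qquad\text{and}\qquad \fout x=\delta+\Delta y .
  \label{eq:flow}
\end{equation}
\end{definition}

\begin{example}
\label{ex:solution}
For~\eqref{eq:example}, the following table gives a solution. All other entries
are zero, and a dot denotes the only enabled action.
\[
\begin{array}{c|c|c|c|c|c|c}
u & (s,\emptyset) & (s,\emptyset) & (a,\{A\}) & (s,\{A\}) & (b,\{B\})\\
\alpha & \textsf{go} & \textsf{wait} & \cdot & \textsf{wait} & \cdot\\
\hline
y(u,\alpha) & 1/2 & 0 & 1/4 & 0 & 0\\
x(u,\alpha) & 0 & 1/2 & 0 & 1/4 & 1/4
\end{array}
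\]
Here $p_A(x)=p_B(x)=\frac14$, so $3p_A(x)-2p_B(x)=\frac14$. If \textsf{wait} is
deleted, the equation $\Delta x=0$ confines $x$ to the copies of $b$.
\end{example}

\subsubsection{Step 3: Match schedulers with solutions.}

\begin{lemma}
\label{lem:to-flow}
For every scheduler $\sigma$ there is a solution $(x,y)$ such that
$p_T(x)=\Prb^\sigma_s(\Diamond T)$ for all $T\in\Targets$.
\end{lemma}

\begin{proof}
Let $\mu_t(u,\alpha)$ be the probability that at time $t$ the run is in $u$ and
$\sigma$ picks $\alpha$. Then $\fout\mu_0=\delta$ and
$\fout\mu_{t+1}=\fin\mu_t$. Telescoping gives
\begin{equation}
  \fout\mu_N-\delta=\Delta(\mu_0+\dots+\mu_{N-1})\qquad\text{for all }N\ge0.
  \label{eq:telescope}
\end{equation}
The averages $(\mu_0+\dots+\mu_{N-1})/N$ are probability vectors, so they have
an accumulation point $x$. Dividing~\eqref{eq:telescope} by $N$ shows that
$\Delta x=0$.

Equation~\eqref{eq:telescope} also puts every $\fout\mu_N-\delta$ in the convex
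cone $\{\Delta y\mid y\ge0\}$, which is closed by~(F1). Taking averages and the
limit, we get $\fout x-\delta=\Delta y$ for some flow $y$.

Finally, $p_T(\mu_t)$ is the probability of having visited $T$ by time $t$. It
converges to $\Prb^\sigma_s(\Diamond T)$, and so do its averages.\qed
\end{proof}

\begin{lemma}
\label{lem:to-sched}
For every solution $(x,y)$ there is a scheduler $\sigma$ such that
$\Prb^\sigma_s(\Diamond T)=p_T(x)$ for all $T\in\Targets$.
\end{lemma}

\begin{proof}
Using~\eqref{eq:flow}, put
\[
  z=\fout x=\fin x\qquad\text{and}\qquad d=z+\fout y=\delta+\fin y .
\]
Since $z=\delta+\Delta y$, the entries of $z$ sum to one. Consider a controller
with two modes that starts in $y$-mode and acts as follows in state $u$.
\begin{itemize}
\item In $y$-mode, it plays $\alpha$ with probability $y(u,\alpha)/d(u)$. With
the remaining probability $z(u)/d(u)$, it switches to $x$-mode for good, without
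moving.
\item In $x$-mode, it plays $\alpha$ with probability $x(u,\alpha)/z(u)$.
\end{itemize}
It never divides by zero. We have $d(u_0)\ge1$, and moves in $y$-mode lead to
states where $d\ge\fin y>0$. The switch happens where $z>0$, and moves in
$x$-mode lead to states where $z=\fin x>0$.

\emph{The switch happens in $u$ with probability $z(u)$.}
Let $e_N(u)$ be the expected number of steps $t<N$ that begin in $u$ and in
$y$-mode. Then $e_0=0$, and $e_N\le d$ implies
\[
  e_{N+1}(u)=\delta(u)+\sum_{\substack{u',\alpha\\ d(u')>0}}
     e_N(u')\,\frac{y(u',\alpha)}{d(u')}\,\Trans(u',\alpha,u)
  \ \le\ \delta(u)+\fin y(u)=d(u).
\]
So $u$ is visited in $y$-mode at most $d(u)$ times in expectation. Hence the
switch happens almost surely, and it happens in $u$ with probability at most
$z(u)$. These probabilities and their bounds both sum to one, so they are equal.

\emph{No new target is visited after the switch.} From $\Delta x=0$ we get
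\[
  0=\sum_u\Delta x(u)\,|X_u|
   =\sum_{u,\alpha,u'}x(u,\alpha)\,\Trans(u,\alpha,u')\,
     \bigl(|X_{u'}|-|X_u|\bigr).
\]
No term on the right is negative, so all of them vanish. Thus moves in $x$-mode
do not change $X_u$.

Therefore $T$ is visited with probability
$\sum_{u:\,T\in X_u}z(u)=p_T(x)$.\qed
\end{proof}

\begin{example}
The solution in Example~\ref{ex:solution} yields the following witness
for~\eqref{eq:example}. With probability $\frac12$, wait forever. Otherwise go
once, and wait forever if the run comes back to $s$.
\end{example}

\subsubsection{Step 4: Optimize and compare.}
Take one copy of~\eqref{eq:flow} for each combination $c$, with its own
variables $(x_c,y_c)$. Let $Q$ be the polyhedron of joint solutions, and define
the linear function
\[
  \ell=\sum_{i=1}^m q_i\cdot p_{T_i}(x_{c_i}).
\]
By Step~1 and the two lemmas, $\ell(Q)$ is exactly the set of values that the
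sum in~\eqref{eq:prop} can take. This set is nonempty and bounded, and it is
convex because $Q$ is. By~(F2) it is therefore a closed interval
$[v^{\min},v^{\max}]$. So~\eqref{eq:prop} holds if and only if
$\test(v^{\min},v^{\max})$ does, where
\[
  \test(v,w)\ \iff\
  \begin{cases}
    w\bowtie q & \text{if $\bowtie$ is $>$ or $\ge$},\\
    v\le q+\eps\ \text{ and }\ w\ge q-\eps & \text{if $\bowtie$ is $\approx_\eps$},\\
    v<q-\eps\ \text{ or }\ w>q+\eps & \text{if $\bowtie$ is $\not\approx_\eps$}.
  \end{cases}
\]

\subsubsection{Overall algorithm.}
The \emph{exact algorithm} is as follows.
\begin{enumerate}
\item Build the unfolding and the system~\eqref{eq:flow} for each combination.
\item Compute $v^{\min}=\min_Q\ell$ and $v^{\max}=\max_Q\ell$ by linear
programming.
\item Return $\test(v^{\min},v^{\max})$.
\end{enumerate}
In the \emph{approximate variant}, the second line is replaced by any method
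that returns bounds $\underline v\le v^{\min}\le\overline v$ and
$\underline w\le v^{\max}\le\overline w$. The answer is ``true'' if
$\test(\overline v,\underline w)$ holds, ``false'' if
$\test(\underline v,\overline w)$ fails, and ``inconclusive'' otherwise.

Let $r\le m$ be the largest number of distinct target sets of any one
combination.

\begin{theorem}[{Correctness and time complexity; cf.~\cite[Thm.~1]{GWABJ25}}]
\label{thm:main}
The exact algorithm decides \RelReach{} in time polynomial in
$m\cdot2^r\cdot|\mdp|$, and hence in time
$\mathcal{O}(m\cdot\poly(2^m\cdot|\mdp|))$. If the property holds, witnesses can
be computed within the same time, as two-mode controllers on the unfoldings.
The approximate variant never gives a wrong verdict, and it is conclusive when
its bounds are exact.
\end{theorem}

\begin{proof}
Correctness was shown in Step~4. There are at most $m$ unfoldings, each with at
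most $2^r|S|$ states. The two linear programs thus have bit length polynomial
in $m\cdot2^r\cdot|\mdp|$, and (F2) gives the running time. The second bound
follows from $r\le m\le2^m$.

If the property holds, then one of $v^{\min}$, $v^{\max}$ and $q$ is a number
$v\in[v^{\min},v^{\max}]$ with $v\bowtie q$. Use~(F2) to find a point of $Q$
with $\ell=v$, and read off the controllers of Lemma~\ref{lem:to-sched}.

Finally, $\test(v,w)$ stays true when $v$ decreases or $w$ increases. Hence
\[
  \test(\overline v,\underline w)\ \Rightarrow\ \test(v^{\min},v^{\max})
  \ \Rightarrow\ \test(\underline v,\overline w),
\]
and all three coincide when the bounds are exact.\qed
\end{proof}

\begin{remark}
In~\cite{GWABJ25}, the total reward of a run for combination $c$ is the sum of
those $q_i$ with $c_i=c$ for which the run visits $T_i$. The numbers $v^{\min}$
and $v^{\max}$ computed there are therefore the same as ours, and the final case
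distinction of~\cite[Alg.~2]{GWABJ25} is the approximate variant above. The two
algorithms differ in how they obtain these numbers.
\end{remark}

\section{Complexity of Relational Reachability}
\label{sec:complexity}

The upper bounds of~\cite[Thms.~2 and~3]{GWABJ25} come from counting the states
of the unfoldings.

\begin{corollary}
\RelReach{} is in \textsf{EXPTIME}. It is in \textsf{PTIME} if
\textup{(a)}~the number of distinct target sets is bounded by a constant,
\textup{(b)}~all target sets are absorbing, or \textup{(c)}~$n=m$.
\end{corollary}

\begin{proof}
The first claim and~(a) are immediate from Theorem~\ref{thm:main}. In case~(b),
a run never leaves the first target state it meets. Every reachable state of an
unfolding is then of the form $(s',L(s'))$, so the factor $2^r$ disappears. In
case~(c), the $k_i$ are pairwise distinct, so $r=1$.\qed
\end{proof}

The hardness results of~\cite{GWABJ25} and its results on memoryless
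deterministic schedulers are separate statements, which we do not revisit.

\section{Related Work}
\label{sec:related}

\paragraph{Relational and multi-objective model checking.}
The problem, the theorem, the combinations of Step~1 and the comparison with an
interval in Step~4 are due to Gerlach et al.~\cite{GWABJ25}. Recording visited
targets in the state is an older technique~\cite{FKNPQ11,Qua23}. The 2026
sequel~\cite{GWABJ26} adds B\"uchi objectives and conjunctions. For \RelReach{}
it keeps the reduction to expected rewards and the combination of two
schedulers. Earlier, Courcoubetis and Yannakakis~\cite{CY98} optimized rewards
that depend on which $\omega$-regular events occur. Etessami et
al.~\cite{EKVY08} used a single flow to decide simultaneous lower bounds on the
probabilities of absorbing targets, and reduced $\omega$-regular objectives to
that case by analyzing the graph of a product MDP. In our proof the second flow
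takes the place of such an analysis.

\paragraph{Average rewards.}
System~\eqref{eq:flow} is the linear program of Hordijk and
Kallenberg~\cite{HK79,HK84} for multichain MDPs, applied to the unfolding. They
showed that it describes the limiting state-action frequencies. Our two lemmas
can also be deduced from that theory, and the averaging in
Lemma~\ref{lem:to-flow} is customary there. Switching between two stationary
rules at a random time goes back to Krass and Vrieze~\cite{KV02}, and
Br\'azdil et al.~\cite{BBCFK14} use controllers with two memory states for
multiple mean payoffs. Avila and Junca~\cite{AJ18} treat reachability as a
long-run average problem. What we add is the observation that this system
replaces the rewards, the quotient and the mixtures of~\cite{GWABJ25} all at
once, together with a direct proof for the case at hand. That proof is short
because $X_u$ only grows: in $x$-mode it is constant, so neither recurrent
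classes nor an ergodic theorem are needed.

\section{Conclusion}

On the unfolding, two linear equations describe exactly which reachability
probabilities can be achieved together. The algorithm for relational
reachability, its witnesses and its running time all follow from this
description. We have not implemented the linear program, and value iteration
as used in~\cite{GWABJ25} may well be faster in practice.

\end{document}
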